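\documentclass{amsart}
\usepackage{amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\val}{\mathrm{val}}

\begin{document}
\title{Separating kissing polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{How many linear optimizations does it take to decide whether two lattice polytopes contained in $[0,k]^d$ are disjoint?} The known estimates on the distance of such polytopes imply that $O(d^2\log(kd))$ calls to a linear optimization oracle suffice. We show that this bound is optimal, up to a factor polylogarithmic in its value, for all $k$ and all $d\geq4$. This holds even for randomized algorithms with unlimited computing power. In particular, testing membership in a $0/1$-polytope requires a nearly quadratic number of linear optimizations. We also give nearly matching bounds for $0/1$-polytopes in terms of their distance.
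\end{abstract}
\maketitle

\section{Introduction}\label{sec.intro}

A polytope from combinatorial optimization usually has too many vertices and facets to be written down. Many algorithms therefore access it only through a \emph{linear optimization oracle}: given a vector $y$, the oracle returns a vertex $x$ that maximizes $y\cdot x$. A basic task is to decide from two such oracles whether the two polytopes meet. We determine, up to logarithmic factors, how many calls this takes for \emph{lattice $(d,k)$-polytopes}, the polytopes whose vertices belong to $\{0,\ldots,k\}^d$.

G\'abor Braun, Sebastian Pokutta, and Robert Weismantel \cite{BPW} certify that two polytopes $P$ and $Q$ are disjoint with a number of calls that grows like $1/d(P,Q)^2$. This led Antoine Deza, Shmuel Onn, Sebastian Pokutta, and Lionel Pournin to study \emph{kissing polytopes}, the closest pairs of disjoint lattice $(d,k)$-polytopes. They prove \cite[Theorem 1.1]{DOPP} that any two disjoint lattice $(d,k)$-polytopes satisfy
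\begin{equation}\label{eq.kissing}
d(P,Q)\geq\frac{1}{(kd)^{2d}}
\end{equation}
and they build pairs whose distance is superpolynomially small in $d$. The bound \eqref{eq.kissing} has since been sharpened \cite{DP}, and the smallest distance is known in dimensions $2$ and $3$ \cite{DLP1,DLP2}. The cost of a cutting plane method depends only logarithmically on the distance. This underlies the reduction of separation to optimization by Martin Gr\"otschel, L\'aszl\'o Lov\'asz, and Alexander Schrijver \cite{GLS}. Together with \eqref{eq.kissing}, it shows that $O(d^2\log(kd))$ calls suffice.

One could suspect that this is wasteful, because a small distance does not by itself make the task hard. Kissing polytopes can be chosen to be simplices \cite{DOPP}, and a polytope known to be a simplex is recovered entirely with $O(d)$ calls. Moreover, two well-chosen calls always certify disjointness, and $d+2$ vertices always certify intersection. Finally, a nearly linear bound is available for separation oracles. Haotian Jiang \cite{Jiang} shows that $O(d\log(kd))$ separation calls suffice to minimize exactly a convex function whose minimizers form a lattice $(d,k)$-polytope.

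We show that a nearly quadratic number of linear optimizations is nevertheless necessary. In our lower bounds, an algorithm may be randomized and must be correct with probability at least $2/3$ on every input. Its cost is its worst-case number of calls, and all other computations are free. The oracles return the lexicographically largest maximizer, so the bounds do not rely on adversarial tie-breaking. Logarithms are in base $2$ and implied constants are absolute. The \emph{diagonal} of $[0,1]^d$ is the segment from $(0,\ldots,0)$ to $(1,\ldots,1)$. Our main result is the following.

\begin{thm}\label{thm.main}
Deciding whether a $0/1$-polytope in $\R^d$ meets the diagonal of $[0,1]^d$ requires
$$
\Omega\biggl(\frac{d^2}{\log^5d}\biggr)
$$
calls to its linear optimization oracle.
\end{thm}

The same bound holds for membership, for Carath\'eodory decomposition, and for column generation (see Theorem \ref{thm.related}). Now let $\chi(d,k)$ be the smallest cost of an algorithm that decides whether two lattice $(d,k)$-polytopes are disjoint.

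\begin{thm}\label{thm.allk}
For all $d\geq4$ and $k\geq1$,
$$
\Omega\biggl(\frac{d^2\log(k+1)}{\log^6\bigl(d\log(k+1)\bigr)}\biggr)\leq\chi(d,k)\leq O\bigl(d^2\log(kd)\bigr).
$$
\end{thm}

Theorem \ref{thm.main} follows from a finer statement (see Theorem \ref{thm.cube}), which also shows how the cost depends on the distance of the two polytopes.

\begin{thm}\label{thm.distance}
Assume that $2^{-d/\log^2d}\leq\delta\leq d^{-33}$. Deciding whether two $0/1$-polytopes in $\R^d$ meet or are at distance at least $\delta$ can be done with $O(d\log(1/\delta))$ calls and requires $\Omega(d\log(1/\delta)/\log^3d)$ calls.
\end{thm}

For general convex problems, lower bounds of order $d\log(1/\delta)$ go back to Arkadi Nemirovski and David Yudin \cite{NY}. G\'abor Braun, Crist\'obal Guzm\'an, and Sebastian Pokutta \cite{BGP} prove them for randomized algorithms. These constructions use pieces at geometrically decreasing scales and do not yield $0/1$-polytopes. The lower bounds of Martin Jaggi \cite{Jaggi} and Guanghui Lan \cite{Lan} for conditional gradient methods do use a $0/1$-polytope, but they are at most linear in $d$. To our knowledge, no superlinear bound valid for all algorithms was known for $0/1$-polytopes.

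The closest discrete result is due to Wolfgang Maass and Gy\"orgy Tur\'an \cite{MT}, who show that learning a halfspace on $\{0,\ldots,k\}^d$ takes $\Omega(d^2\log(k+1))$ counterexamples. Their adversary may return any counterexample, whereas our oracle must return an optimal vertex. Santosh Vempala \cite{Vempala} recently proved a nearly quadratic lower bound for optimizing over general convex bodies with a membership oracle, which returns one bit per call. Exact linear programming with a separation oracle is studied by Daniel Dadush, L\'aszl\'o V\'egh, and Giacomo Zambelli \cite{DVZ}.

Our proof packs about $d$ independent searches into one polytope, each for an integer with about $d\log(k+1)$ bits. As in \cite{NY}, the digits of each integer are guarded by successive layers. The difficulty is that a $0/1$-point cannot be placed inside the convex hull of other $0/1$-points. We hide it statistically instead: each layer is a random sample, much smaller than the previous one, from a distribution whose tails are regular in every direction.

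The upper bounds, which are standard, are recalled in Section \ref{sec.upper}. In Section \ref{sec.lower}, we state the required regularity and show that it implies a lower bound. Distributions with this property are built in Section \ref{sec.large} when $k$ is large and in Section \ref{sec.cube} when $k$ is equal to $1$. Section \ref{sec.related} treats other problems on $0/1$-polytopes.

\section{Upper bounds}\label{sec.upper}

We use the center of gravity method of Anatoly Levin \cite{Levin} and Donald Newman \cite{Newman}. It rests on a theorem of Branko Gr\"unbaum \cite{Grunbaum}: a hyperplane through the centroid of a convex body leaves at most a fraction $1-1/e$ of the volume on each side.

\begin{prop}\label{prop.upper}
If $0<\delta\leq1$, then a deterministic algorithm decides with $O(d\log(2kd/\delta))$ calls whether two lattice $(d,k)$-polytopes $P$ and $Q$ meet or satisfy $d(P,Q)\geq\delta$.
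\end{prop}
\begin{proof}
The algorithm maintains a convex body $Y$, initially the unit ball. In each round, it takes the centroid $y$ of $Y$ and finds with two calls a point $v$ of $P-Q$ that maximizes $y\cdot v$. If $v=0$, the polytopes meet, and if $y\cdot v<0$, they are disjoint. Otherwise, $Y$ is replaced by $\{x\in Y:x\cdot v\leq y\cdot v\}$.

If $d(P,Q)\geq\delta$, then some unit vector $a$ satisfies $a\cdot v\leq-\delta$ for all $v$ in $P-Q$. As $\|v\|\leq k\sqrt{d}$, every point $x$ within distance $\delta/(2k\sqrt{d})$ of $a/2$ satisfies $x\cdot v\leq0$ and stays in $Y$. By Gr\"unbaum's theorem, $Y$ is then replaced at most $2d\log(2k\sqrt{d}/\delta)$ times. If this number is exceeded, the polytopes meet.
\end{proof}

This gives the upper bound in Theorem \ref{thm.distance} and, by \eqref{eq.kissing}, the one in Theorem \ref{thm.allk}.

\section{Lower bounds}\label{sec.lower}

Throughout the section, $X$ is a finite subset of $\Z^D$ such that $X=-X$. The \emph{origin problem in $X$} is to decide whether $\conv(S)$ contains $0$, given the oracle of $\conv(S)$ for an unknown non-empty subset $S$ of $X$.

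A vector $y$ is \emph{generic} when $x\mapsto y\cdot x$ is injective on $X$. For a small enough positive $\kappa$ that depends only on $y$ and $X$, the vector $y+(\kappa,\kappa^2,\ldots,\kappa^D)$ is generic and receives the same answer as $y$. We can thus assume that all queries are generic. When $y$ is fixed and $\sigma$ is a probability measure on $X$, we write
$$
\sigma[\tau]=\sigma\{x\in X:y\cdot x\geq\tau\}.
$$

Consider integers $n\geq2$ and $L\geq1$, and a power of two $C$. Here and in the next two sections, we denote
$$
M=C^8,\qquad W=M^L,\qquad r=3\log W,
$$
and we require that
\begin{equation}\label{eq.admissible}
C\geq\max\{100,\,nL,\,2r\}.
\end{equation}
A \emph{label} is a triple of integers $(i,s,t)$ with $1\leq i\leq n$, $1\leq s\leq2r$, and $0\leq t\leq2rW$.

\begin{defn}\label{def.smooth}
A \emph{smooth encoding in $X$} with parameters $(n,L,C)$ consists of linear forms $\rho_1,\ldots,\rho_n,\theta$ on $\R^D$ and of a probability measure $\sigma_{i,s,t}$ on $X$ for each label, such that
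\begin{enumerate}
\item[(i)] on the support of $\sigma_{i,s,t}$, we have $\rho_i=s$, $\theta=t$, and $\rho_{i'}=0$ for all $i'\neq i$.
\end{enumerate}
In addition, for every $i$ and every generic $y$, there must exist real numbers $u$, $z$, and $\eta>0$ such that, for all labels $(i,s,t)$ and $(i,s',t')$ and all real $\tau$,
\begin{enumerate}
\item[(ii)] $\sigma_{i,s,t}[\tau]\leq C\,\sigma_{i,s,t}[\tau+\eta]+2^{-r}$,
\item[(iii)] $\sigma_{i,s,t}[\tau]\leq C\,\sigma_{i,s',t'}\bigl[\tau+u(s'-s)+z(t'-t)-C\eta\bigr]+2^{-r}$.
\end{enumerate}
\end{defn}

Informally, (iii) says that $y$ acts like a linear function of $(s,t)$ up to an error $C\eta$. By (ii), enlarging a sample by a factor $C$ raises its best value by at least a fraction $1/C$ of that error. The rest of the section proves the following theorem.

\begin{thm}\label{thm.general}
If $X$ admits a smooth encoding with parameters $(n,L,C)$, then the origin problem in $X$ requires more than $nL/10$ calls. This remains true under the promise that either $S$ contains two opposite points, or there are integers $a_1,\ldots,a_n$ in $[0,W)$ such that
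\begin{equation}\label{eq.separator}
\theta(x)-\sum_{i=1}^na_i\rho_i(x)\leq-1\quad\mbox{for all }x\in S.
\end{equation}
\end{thm}

Let us build the random instances. Let $\kappa_1,\ldots,\kappa_{2r-1}$ be the numbers that sum to $1$ with $\kappa_s$ proportional to $2^{-|s-r|}$. For an integer $\alpha$ in $[0,W)$ and a non-empty set $J$ of such integers, denote
$$
\mu_{i,\alpha}=\sum_{s=1}^{2r-1}\kappa_s\,\sigma_{i,s,s\alpha}
\qquad\mbox{and}\qquad
\mu_{i,J}=\frac{1}{|J|}\sum_{\alpha\in J}\mu_{i,\alpha}.
$$

The following is carried out independently for each $i$. Start from the interval $I_{i,0}=\{0,\ldots,W-1\}$. At step $j$, where $1\leq j\leq L$, cut $I_{i,j-1}$ into $M$ consecutive intervals of equal length, its \emph{children}, and let $I_{i,j}$ be a uniformly random child. For each of the other children $J$, draw
$$
R_j=M^{3(L+1-j)}
$$
independent points $x$ from $\mu_{i,J}$. If $J$ lies to the left of $I_{i,j}$, keep $x$ and call it a \emph{positive} point. If $J$ lies to the right, keep $-x$ and call it a \emph{negative} point. The points kept at step $j$ form the \emph{layer} $S_{i,j}$. After step $L$, the interval $I_{i,L}$ contains a single integer $a_i$. Draw one last point $x$ from $\mu_{i,a_i}$, and let $S_{i,L+1}$ consist of the positive point $x$ and the negative point $-x$. Finally, denote
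$$
S^0=\bigcup_{i=1}^n\bigcup_{j=1}^LS_{i,j}
\qquad\mbox{and}\qquad
S^i=S^0\cup S_{i,L+1}.
$$

\begin{prop}\label{prop.instances}
The layers are pairwise disjoint, $S^0$ satisfies \eqref{eq.separator}, and each of the sets $S^1,\ldots,S^n$ contains two opposite points.
\end{prop}
\begin{proof}
Consider a point $\pm x$ of $S_{i,j}$, where $x$ is in the support of $\sigma_{i,s,s\alpha}$. By (i), this point determines $i$, and it determines $\alpha=\theta(x)/\rho_i(x)$. In turn $\alpha$ determines $j$, because $I_{i,j-1}$ is the last of the intervals $I_{i,0},\ldots,I_{i,L}$ to contain $\alpha$. Hence the layers are disjoint. If $j\leq L$, then the left-hand side of \eqref{eq.separator} at this point is $-s|\alpha-a_i|$, which is at most $-1$. The last assertion holds by construction.
\end{proof}

\begin{lem}\label{lem.tails}
Fix $i$ and a generic $y$, and let $u$, $z$, and $\eta$ be as in Definition \ref{def.smooth}. For all integers $\alpha$ and $\alpha'$ in $[0,W)$ and all $\tau$,
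\begin{align}
\mu_{i,\alpha}[\tau]&\leq2C\,\mu_{i,\alpha}\biggl[\tau+\frac{\eta+|u+z\alpha|}{2C}\biggr]+3\cdot2^{-r},\label{eq.gain}\\
\mu_{i,\alpha}[\tau]&\leq C\,\mu_{i,\alpha'}\Bigl[\tau-C\bigl(\eta+|z||\alpha-\alpha'|\bigr)\Bigr]+2^{-r}.\label{eq.loss}
\end{align}
\end{lem}
\begin{proof}
Apply (iii) to $(i,s,s\alpha)$ and $(i,s,s\alpha')$ and average over $s$. As $s\leq2r\leq C$, this gives \eqref{eq.loss}.

Now let $s'=s+1$ if $u+z\alpha\geq0$ and $s'=s-1$ otherwise. Exactly one value of $s$ in $[1,2r-1]$ has $s'$ outside of that range, and it satisfies $\kappa_s\leq2^{1-r}$. The other values satisfy $\kappa_s\leq2\kappa_{s'}$. Applying (iii) to $(i,s,s\alpha)$ and $(i,s',s'\alpha)$ for these values yields
$$
\mu_{i,\alpha}[\tau]\leq2C\,\mu_{i,\alpha}[\tau+G]+3\cdot2^{-r}
$$
with $G=|u+z\alpha|-C\eta$. By (ii), the same inequality holds with $G=\eta$. The larger of these two values of $G$ is at least $(\eta+|u+z\alpha|)/(C+2)$, which proves \eqref{eq.gain}.
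\end{proof}

For $j\leq L$, we say that a generic vector $y$ \emph{pierces} $S_{i,j}$ when its maximizer over $S_{i,j}\cup\ldots\cup S_{i,L+1}$ does not belong to $S_{i,j}$. The next lemma shows that a layer is rarely pierced by a vector chosen without knowledge of it.

\begin{lem}\label{lem.pierce}
Fix $i$, $j\leq L$, and a generic $y$. Condition on the first $j-1$ steps for the index $i$ and on everything drawn for the other indices. Then $y$ pierces $S_{i,j}$ with probability at most $15/C^3$.
\end{lem}
\begin{proof}
Call a point \emph{deep} when it belongs to $S_{i,j'}$ for some $j'>j$. We first bound the probability that a deep positive point has a larger scalar product with $y$ than all the points of $S_{i,j}$.

Let $J_1,\ldots,J_M$ be the children of $I_{i,j-1}$ from left to right and let $w$ be their common cardinality. Write $\nu_c$ for $\mu_{i,J_c}$ and denote $p=M/R_j$. Since $M^3\leq R_j\leq2^r$, we have $6\cdot2^{-r}\leq p\leq1$. Let $\tau_c$ be the largest number such that $\nu_c[\tau_c]\geq p$, so that
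\begin{equation}\label{eq.quantile}
\nu_c\{x:y\cdot x>\tau_c\}<p.
\end{equation}
Call $c$ \emph{shielded} if $\nu_{c'}[\tau_c]\geq p/(4C)$ for some $c'<c$, and \emph{exposed} otherwise. We claim that at most $7C^5$ indices are exposed. Denote
$$
G_c=\min_{\alpha\in J_c}\frac{\eta+|u+z\alpha|}{2C}
\qquad\mbox{and}\qquad
\Lambda=C\bigl(\eta+Mw|z|\bigr).
$$
Averaging \eqref{eq.gain} and \eqref{eq.loss} over the children shows that, for every $c'$,
$$
\nu_{c'}[\tau_{c'}+G_{c'}]\geq\frac{p}{4C}
\qquad\mbox{and}\qquad
\nu_1[\tau_{c'}-\Lambda]\geq\frac{p}{4C}.
$$
Hence an exposed index $c\geq2$ satisfies $\tau_c>\tau_{c'}+G_{c'}$ for all $c'<c$, and $\tau_c>\tau_{c'}-\Lambda$ for all $c'$. Let $c_1<\ldots<c_h$ be the exposed indices other than $1$. Denote $g=2C^5$ and assume for contradiction that $h\geq3g+2$. By these inequalities,
\begin{equation}\label{eq.budget}
G_{c_1}+\ldots+G_{c_{h-1}}<\tau_{c_h}-\tau_{c_1}<\Lambda.
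\end{equation}
The integers $\alpha$ such that $|u+z\alpha|<gw|z|$ are consecutive and there are at most $2gw$ of them, so they meet at most $2g+1$ children. At least $g$ terms in the left-hand side of \eqref{eq.budget} therefore come from other children. Their sum is at least
$$
g\,\frac{\eta+gw|z|}{2C}=C^4\eta+2C^9w|z|\geq\Lambda.
$$
This contradicts \eqref{eq.budget}. Thus at most $3g+2\leq7C^5$ indices are exposed, as claimed.

Now further condition on $I_{i,j}=J_c$, where $c$ is shielded by $c'$. The layer $S_{i,j}$ contains $R_j$ independent points drawn from $\nu_{c'}$. The probability that none of them satisfies $y\cdot x\geq\tau_c$ is at most $e^{-M/(4C)}$, which is at most $4C/M$.

Next, consider the deep positive points. If $j<j'\leq L$, then the measures $\mu_{i,J}$ of the children $J$ of $I_{i,j'-1}$ sum to $M\mu_{i,I_{i,j'-1}}$, whose expectation is $M\nu_c$. Likewise, the expectation of $\mu_{i,a_i}$ is $\nu_c$. By \eqref{eq.quantile}, the expected number of deep positive points such that $y\cdot x>\tau_c$ is therefore at most
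$$
\biggl(1+M\sum_{j'=j+1}^LR_{j'}\biggr)p\leq2M\frac{R_j}{M^3}\,p=\frac{2}{M}.
$$

Altogether, a deep positive point beats all of $S_{i,j}$ with probability at most $(7C^5+4C+2)/M$. The same argument with $-y$ in place of $y$, and with the children ordered from right to left, gives the same bound for the deep negative points. As $M=C^8$ and $C\geq100$, the two bounds sum to at most $15/C^3$.
\end{proof}

We conclude by comparing a run of the algorithm with its runs on truncated instances. This is a standard device in oracle complexity (see for instance \cite{Nemirovski}).

\begin{proof}[Proof of Theorem \ref{thm.general}]
Consider an algorithm that makes at most $T\leq nL/10$ calls and fix its random choices. For $j\leq L$, let $S(i,j)$ be obtained from $S^0$ by removing the layers $S_{i,j},\ldots,S_{i,L}$. This set is non-empty since $n\geq2$. It is determined by the data on which we condition in Lemma \ref{lem.pierce}, and so are the queries made in the run on $S(i,j)$. Hence, except with probability
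$$
nLT\,\frac{15}{C^3}\leq\frac{3}{2C}<\frac{1}{10},
$$
the following holds for all $i$ and $j$: no query of the run on $S(i,j)$ pierces $S_{i,j}$. Assume that this is the case.

Suppose that the outputs on $S^0$ and $S^i$ differ. Then the run on $S^i$ receives an answer in $S_{i,L+1}$, and it coincides with the run on $S^0$ before the first such answer. For $j\leq L$, consider the first query in the run on $S^i$ whose answer lies in $S_{i,j}\cup\ldots\cup S_{i,L+1}$. All the earlier answers lie in $S(i,j)$, so this query is also made in the run on $S(i,j)$. It does not pierce $S_{i,j}$, and its answer therefore lies in $S_{i,j}$. It follows that the run on $S^0$ receives an answer in each of $S_{i,1},\ldots,S_{i,L}$.

As the layers are disjoint, this happens for at most $T/L\leq n/10$ values of $i$. If $i$ is uniformly random, the outputs on $S^0$ and $S^i$ thus differ with probability at most $1/5$. This remains true after averaging over the random choices of the algorithm. However, by Proposition \ref{prop.instances}, these two instances satisfy the promise and have different answers. The outputs of a correct algorithm would differ with probability at least $1/3$.
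\end{proof}

\section{Large hypercubes}\label{sec.large}

In this section we prove the following theorem. The construction is given in a more general form than the theorem needs, as it will be used again in Section \ref{sec.cube}.

\begin{thm}\label{thm.large}
Denote $H=d\log(k+1)$. If $d\geq4$, $k\geq H^{10}$, and $H$ is large enough, then $\chi(d,k)=\Omega(dH/\log H)$.
\end{thm}

Consider integers $B\geq2$ and $m\geq2$ such that $B^m\geq W$, and an $(n+m)\times N$ integer matrix $\Pi$. A \emph{small right inverse} of $\Pi$ is an integer matrix $\Psi$ with entries in $[-2,2]$ such that $\Pi\Psi$ is the identity. We assume that one exists. For $v$ in $\R^N$, denote
\begin{equation}\label{eq.forms}
\rho_i(v)=(\Pi v)_i
\qquad\mbox{and}\qquad
\theta(v)=\sum_{h=1}^mB^{h-1}(\Pi v)_{n+h}.
\end{equation}
Let $\Gamma_{i,s,t}$ be the set of the points $v$ of $\Z^N$ such that $\rho_i(v)=s$, $\theta(v)=t$, and $\rho_{i'}(v)=0$ for all $i'\neq i$. Further denote
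$$
K=10NrmB\qquad\mbox{and}\qquad A=K+2K\bigl(r+1+N\log(8K)\bigr).
$$

Given a label $(i,s,t)$, write $t=\sum_{h=1}^mB^{h-1}t_h$ with integer digits such that $0\leq t_h<B$ for $h<m$ and $0\leq t_m\leq2rB$. Let $\xi_{i,s,t}$ be the point of $\Z^{n+m}$ whose coordinate $i$ is $s$, whose last $m$ coordinates are $t_1,\ldots,t_m$, and whose other coordinates are $0$. This point has $1$-norm at most $5rmB$, and so does $\xi_{i,s',t'}-\xi_{i,s,t}$. A small right inverse $\Psi$ multiplies $1$-norms by at most $2N$. In particular, $\Psi\xi_{i,s,t}$ is a point of $\Gamma_{i,s,t}$ of $1$-norm at most $K$.

Give each point $v$ of $\Z^N$ the \emph{weight} $2^{-\|v\|_1/K}$. Let $\gamma_{i,s,t}$ be the probability measure proportional to the weight on $\{v\in\Gamma_{i,s,t}:\|v\|_1\leq A\}$. Note that it does not depend on the choice of $\Psi$. As with the Laplace noise used in differential privacy \cite{DMNS}, the purpose of these weights is that short translations barely change them.

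\begin{lem}\label{lem.shift}
Consider two labels $(i,s,t)$ and $(i,s',t')$, and a point $b$ of $\Z^N$ such that $\|b\|_1\leq K$ and $\Gamma_{i,s,t}+b=\Gamma_{i,s',t'}$. Then
$$
\gamma_{i,s,t}(v)\leq8\,\gamma_{i,s',t'}(v+b)
$$
for all $v$ outside of a set whose measure under $\gamma_{i,s,t}$ is at most $2^{-r}$.
\end{lem}
\begin{proof}
Call $v$ \emph{inner} if $\|v\|_1\leq A-K$ and \emph{outer} otherwise. The sum of $2^{-|j|/(2K)}$ over all integers $j$ is at most $8K$. Hence the outer points of $\Z^N$ have total weight at most
$$
2^{-(A-K)/(2K)}\sum_{v\in\Z^N}2^{-\|v\|_1/(2K)}\leq2^{-r-1}.
$$
Let $Z$ and $Z'$ be the total weights of the supports of $\gamma_{i,s,t}$ and $\gamma_{i,s',t'}$. Both are at least $1/2$, since each support contains a point of $1$-norm at most $K$. The outer points therefore have measure at most $2^{-r}$ under both measures.

A translation by $b$ or $-b$ changes weights by a factor of at most $2$. The inner points of $\Gamma_{i,s',t'}$ have total weight at least $Z'/2$, and their translates by $-b$ lie in the support of $\gamma_{i,s,t}$. Thus $Z\geq Z'/4$. If $v$ is an inner point of $\Gamma_{i,s,t}$, then $v+b$ lies in the support of $\gamma_{i,s',t'}$ and has at least half the weight of $v$. The lemma follows.
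\end{proof}

The next lemma provides the translations that we will use.

\begin{lem}\label{lem.linear}
Fix $i$, a vector $\lambda$ of $\R^N$, and a small right inverse $\Psi$. There exist real numbers $u$, $z$, and $\zeta\geq0$ with the following properties. In both of them, $b$ belongs to $\Psi\Z^{n+m}$ and satisfies $\|b\|_1\leq K$.
\begin{enumerate}
\item[(a)] Some non-zero $b$ satisfies $\lambda\cdot b=\zeta$ and $\Gamma_{i,s,t}+b=\Gamma_{i,s,t}$ for all labels $(i,s,t)$.
\item[(b)] For any labels $(i,s,t)$ and $(i,s',t')$, some $b$ satisfies $\Gamma_{i,s,t}+b=\Gamma_{i,s',t'}$ and
$$
\lambda\cdot b\geq u(s'-s)+z(t'-t)-m\zeta.
$$
\end{enumerate}
\end{lem}
\begin{proof}
Denote by $\psi^1,\ldots,\psi^{n+m}$ the columns of $\Psi$ and take
$$
u=\lambda\cdot\psi^i,\qquad
z=\frac{\lambda\cdot\psi^{n+m}}{B^{m-1}},\qquad
\zeta=\max_{1\leq h<m}\bigl|\lambda\cdot(\psi^{n+h+1}-B\psi^{n+h})\bigr|.
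$$
The vectors $\pm(\psi^{n+h+1}-B\psi^{n+h})$ are non-zero, they have $1$-norm at most $K$, and all the forms \eqref{eq.forms} vanish on them. This proves (a).

Denote $e_h=\lambda\cdot\psi^{n+h}-zB^{h-1}$. Then $e_m=0$ and $|e_{h+1}-Be_h|\leq\zeta$. By downward induction, $|e_h|\leq\zeta/(B-1)$ for all $h$. The vector $b=\Psi(\xi_{i,s',t'}-\xi_{i,s,t})$ translates $\Gamma_{i,s,t}$ onto $\Gamma_{i,s',t'}$ and satisfies
$$
\lambda\cdot b=u(s'-s)+z(t'-t)+\sum_{h=1}^{m-1}e_h(t'_h-t_h).
$$
As $|t'_h-t_h|\leq B-1$ for $h<m$, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.large}]
Take $n=m=\lfloor d/2\rfloor$, $N=2n$, and $B=\lfloor\sqrt{k}\rfloor$, and let $\Pi$ and $\Psi$ be the identity matrix. Let $C$ be the power of two in $[H^2,2H^2)$ and take
$$
L=\biggl\lfloor\frac{m\log B}{8\log C}\biggr\rfloor=\Theta\biggl(\frac{H}{\log H}\biggr).
$$
Then $W\leq B^m$ and $r\leq H$, so \eqref{eq.admissible} holds for large $H$. Moreover, $K\leq10H^3\sqrt{k}$. Since $H^5\leq\sqrt{k}$, we get for large $H$ that $8K\leq k$, hence $N\log(8K)\leq H$, and
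$$
A\leq7HK\leq\frac{70k}{H}\leq\frac{k}{2}.
$$

Let $X$ be the set of the points of $\Z^N$ of $1$-norm at most $A$. We claim that the forms \eqref{eq.forms} and the measures $\gamma_{i,s,t}$ are a smooth encoding in $X$. Condition (i) holds by construction. Given $i$ and a generic $y$, apply Lemma \ref{lem.linear} with $\lambda=y$ and take $\eta=\zeta$. This number is positive because $0$ and the vector $b$ from (a) are distinct points of $X$. For any $b$ as in Lemma \ref{lem.shift},
$$
\gamma_{i,s,t}[\tau]\leq8\,\gamma_{i,s',t'}[\tau+y\cdot b]+2^{-r}.
$$
Since $C\geq\max\{8,m\}$, conditions (ii) and (iii) follow from (a) and (b).

Adding $\lfloor k/2\rfloor$ to all the coordinates sends $X$ into $[0,k]^N$, which we identify with a face of $[0,k]^d$. This turns the origin problem in $X$ into that of deciding whether a lattice $(d,k)$-polytope contains a given lattice point. The result follows from Theorem \ref{thm.general}.
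\end{proof}

\section{The unit hypercube}\label{sec.cube}

This section is devoted to the following theorem.

\begin{thm}\label{thm.cube}
Assume that $d$ is large enough and that $0<\delta\leq d^{-33}$. Consider a $0/1$-polytope $P$ in $\R^d$ that either has two vertices whose midpoint is the center of $[0,1]^d$, or is at distance at least $\delta$ from the diagonal. Deciding which is the case requires
$$
\Omega\biggl(\frac{d}{\log^3d}\min\biggl\{\log\frac{1}{\delta},\,\frac{d}{\log^2d}\biggr\}\biggr)
$$
calls to the oracle of $P$.
\end{thm}

Let us first derive the results stated in the introduction.

\begin{proof}[Proof of Theorems \ref{thm.main}, \ref{thm.allk}, and \ref{thm.distance}]
The upper bounds were proven in Section \ref{sec.upper}. Theorem \ref{thm.cube} contains the lower bound of Theorem \ref{thm.distance}, and it gives Theorem \ref{thm.main} when $\delta=2^{-d}$.

Denoting $H=d\log(k+1)$, it remains to show that $\chi(d,k)=\Omega(dH/\log^6H)$. We can assume that $H$ is large, as at least one call is always needed. If $k\geq H^{10}$, then Theorem \ref{thm.large} applies. Otherwise, $d=\Omega(H/\log H)$, and the bound follows from Theorem \ref{thm.main} because $\chi(d,k)\geq\chi(d,1)$ and $d\leq H$.
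\end{proof}

In order to prove Theorem \ref{thm.cube}, we write each coordinate of the random point $v$ from Section \ref{sec.large} as a random word of signs. A query then need not act linearly on $v$. If it is far from linear on many words, rewriting one of these words improves the value, which gives (ii). The words on which it is farthest from linear must be left untouched by our translations. This is made possible by a redundant matrix $\Pi$.

We begin with that matrix. The proof uses the classical pigeonhole bound on families with distinct subset sums, which plays a related role in the work of Daniel Kane, Shachar Lovett, and Shay Moran \cite{KLM}.

\begin{lem}\label{lem.code}
Let $q$ and $N\geq20$ be positive integers such that $q\log(N+1)\leq N/10$, and denote $f=\lfloor N/20\rfloor$. There is a $q\times N$ matrix $\Pi$ with entries in $\{0,1\}$ such that, for every set $F$ of $f$ column indices, $\Pi$ has a small right inverse whose rows indexed by $F$ are zero.
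\end{lem}
\begin{proof}
Draw the columns of $\Pi$ independently and uniformly from $\{0,1\}^q$. Fix $F$ and scan the columns outside of $F$ in order. Select a column when it does not belong to the set $U$ of the linear combinations, with coefficients in $\{-1,0,1\}$, of the columns already selected. The selected columns have pairwise distinct subset sums, all in $\{0,\ldots,N\}^q$. Hence at most $q\log(N+1)\leq N/10$ columns are selected.

Call a step of the scan a success if its column is selected or if $U$ already contains more than half of $\{0,1\}^q$. Conditionally on the past, each step is a success with probability at least $1/2$. If the final set $U$ contains at most half of $\{0,1\}^q$, then at most $N/10$ of the $N-f\geq19N/20$ steps were successes. By Hoeffding's inequality, this has probability at most $e^{-9N/32}$. There are at most $(20e)^{N/20}<e^{N/5}$ choices for $F$. Therefore, for some $\Pi$, the final set $U$ contains more than half of $\{0,1\}^q$ for every $F$.

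Such a set $U$ contains both ends of an edge of $[0,1]^q$ in each coordinate direction. Each vector of the standard basis is thus a combination of the columns outside of $F$ with integer coefficients in $[-2,2]$.
\end{proof}

Now fix an integer $\ell\geq2$. A \emph{word} is an array $x$ of signs $x_{g,c}\in\{-1,1\}$, with rows indexed by $0\leq g<\ell$ and columns by $1\leq c\leq6$. Its \emph{value} is given by the linear form
$$
\val(x)=\sum_{g=0}^{\ell-1}\sum_{c=1}^62^{g-1}x_{g,c}.
$$
An integer $a$ with $|a|<2^\ell$ can be written as $\sum_g2^gb_g$, where $b_g\in\{-1,0,1\}$. Choose such an expansion, and a \emph{base word} for $a$ with $3+b_g$ positive entries in row $g$. This word has value $a$, and each of its rows has at least two entries of each sign. Let $E(a)$ be the set of the words of value $a$ that coincide with the base word outside of two consecutive rows. Note that $2\leq|E(a)|\leq2^{12}\ell$.

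For a real array $y$ of the same shape as a word, denote
$$
\lambda(y)=\frac{y_{\ell-1,1}}{2^{\ell-2}}
\qquad\mbox{and}\qquad
\Delta(y)=\max_{g,c}\bigl|y_{g,c}-2^{g-1}\lambda(y)\bigr|.
$$
Every word $x$ satisfies
\begin{equation}\label{eq.almostlinear}
\bigl|y\cdot x-\lambda(y)\,\val(x)\bigr|\leq6\ell\,\Delta(y).
\end{equation}

\begin{prop}\label{prop.words}
If $|a|<2^\ell$, then the largest and the smallest values of $y\cdot x$ over $E(a)$ differ by at least $\Delta(y)/3$.
\end{prop}
\begin{proof}
Let $\omega$ be the difference. Exchanging two opposite entries in a row of the base word gives a word of $E(a)$, so the corresponding entries of $y$ differ by at most $\omega/2$. Hence any two entries in a row of $y$ differ by at most $\omega$.

If $g<\ell-1$, then flipping two positive entries in row $g$ of the base word and one negative entry in row $g+1$ also gives a word of $E(a)$. Let $c'$ be the column of the last entry. By the above, $|2y_{g,c}-y_{g+1,c'}|\leq2\omega+\omega/2$ for every $c$. The numbers $\Delta_g=\max_c|y_{g,c}-2^{g-1}\lambda(y)|$ therefore satisfy $\Delta_{\ell-1}\leq\omega$ and $2\Delta_g\leq\Delta_{g+1}+3\omega$. By downward induction, they are all at most $3\omega$.
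\end{proof}

We can now assemble the encoding.

\begin{lem}\label{lem.encoding}
In the setting of Section \ref{sec.large}, let $\Pi$ and $f$ be given by Lemma \ref{lem.code} with $q=n+m$, and denote $D=6\ell N$. If
$$
A<2^\ell,\qquad f\geq2^{12}\ell r,\qquad\mbox{and}\qquad C\geq13mD,
$$
then $X=\{-1,1\}^D$ admits a smooth encoding with parameters $(n,L,C)$.
\end{lem}
\begin{proof}
View a point $x$ of $X$ as a sequence of $N$ words $x^1,\ldots,x^N$. The linear forms of the encoding are the forms \eqref{eq.forms} evaluated at $(\val(x^1),\ldots,\val(x^N))$. To draw a point from $\sigma_{i,s,t}$, first draw $v$ from $\gamma_{i,s,t}$ and then draw each $x^j$ independently and uniformly from $E(v_j)$. Condition (i) holds.

Fix $i$ and a generic $y=(y^1,\ldots,y^N)$. Let $F$ be a set of $f$ indices $j$ with the largest values of $\Delta(y^j)$, and let $\Delta$ be the smallest of these $f$ values. Since $y$ is generic, $y^j$ is injective on words. As two words can have the same value, \eqref{eq.almostlinear} shows that $\Delta$ is positive.

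We first use the words indexed by $F$. Call an index $j$ in $F$ \emph{low} for $x$ if $x^j$ is the minimizer of $y^j$ over $E(v_j)$. Conditionally on $v$, no index is low with probability at most $(1-2^{-12}/\ell)^f\leq2^{-r}$. When some index is low, take the first one and replace its word by the maximizer of $y^j$ over $E(v_j)$. By Proposition \ref{prop.words}, this increases $y\cdot x$ by at least $\Delta/3$. The resulting point has the same probability as $x$, and it is obtained in this way from at most $f$ points. Therefore,
\begin{equation}\label{eq.local}
\sigma_{i,s,t}[\tau]\leq f\,\sigma_{i,s,t}[\tau+\Delta/3]+2^{-r}.
\end{equation}

We now use the other words. Let $\Psi$ be a small right inverse whose rows indexed by $F$ are zero, and denote $\lambda=(\lambda(y^1),\ldots,\lambda(y^N))$. Let $u$, $z$, and $\zeta$ be given by Lemma \ref{lem.linear}. Consider any of the vectors $b$ from that lemma, translating $\Gamma_{i,s,t}$ onto $\Gamma_{i,s',t'}$. Its coordinates indexed by $F$ are zero. Given $v$ and $v+b$ in the supports of $\gamma_{i,s,t}$ and $\gamma_{i,s',t'}$, we can thus couple their random sequences of words $x$ and $x'$ so that they agree on $F$. Applying \eqref{eq.almostlinear} to the other words, for which $\Delta(y^j)\leq\Delta$, gives
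$$
y\cdot x'\geq y\cdot x+\lambda\cdot b-2D\Delta.
$$
Summing over $v$ and using Lemma \ref{lem.shift}, we obtain
\begin{equation}\label{eq.global}
\sigma_{i,s,t}[\tau]\leq8\,\sigma_{i,s',t'}[\tau+\lambda\cdot b-2D\Delta]+2^{-r}.
\end{equation}

Take $\eta=\max\{\Delta/3,\,\zeta-2D\Delta\}$ and note that $C\geq\max\{8,f\}$. Depending on which term achieves the maximum, (ii) follows either from \eqref{eq.local}, or from \eqref{eq.global} and Lemma \ref{lem.linear}(a). Moreover, $\Delta\leq3\eta$ and $\zeta\leq7D\eta$, so that
$$
m\zeta+2D\Delta\leq13mD\eta\leq C\eta.
$$
Hence (iii) follows from \eqref{eq.global} and Lemma \ref{lem.linear}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cube}]
Let $C$ be the power of two in $[d^3,2d^3)$ and take
$$
\ell=\lceil5\log d\rceil,\qquad
N=\biggl\lfloor\frac{d-1}{6\ell}\biggr\rfloor,\qquad
n=\biggl\lfloor\frac{N}{20\ell}\biggr\rfloor,
$$
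and
$$
L=\biggl\lfloor\min\biggl\{\frac{\log(1/\delta)}{33\log d},\,\frac{n}{2^{17}\log C}\biggr\}\biggr\rfloor.
$$
For large $d$, we have $n=\Theta(d/\log^2d)$ and $L\geq1$. Therefore $nL$ has the order announced in the theorem.

Take $B=2$ and $m=\log W$. Then
$$
r=3m=24L\log C\leq2^{-12}n.
$$
In particular, $m\leq n$ and $(n+m)\log(N+1)\leq2n\ell\leq N/10$, so Lemma \ref{lem.code} applies. Also, $f\geq n\ell\geq2^{12}\ell r$. For large $d$, we have $K\leq d^3$ and $A=O(d^4\log d)$, hence $A<2^\ell$. Finally, $D\leq d-1$, and both \eqref{eq.admissible} and $C\geq13mD$ hold for large $d$. By Lemma \ref{lem.encoding} and Theorem \ref{thm.general}, the origin problem in $\{-1,1\}^D$ requires more than $nL/10$ calls, even under the promise stated in that theorem.

Let $\phi:\R^D\rightarrow\R^d$ be the affine map such that the first $D$ coordinates of $\phi(x)$ are the numbers $(1+x_j)/2$ and the other coordinates are equal to $(1-x_1)/2$. It preserves the lexicographic order. For a subset $S$ of $\{-1,1\}^D$, the image $P$ of $\conv(S)$ is a $0/1$-polytope, and a call to its oracle can be answered with one call to that of $\conv(S)$. If $S$ contains two opposite points, then the center of $[0,1]^d$ is the midpoint of two vertices of $P$.

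Assume instead that $S$ satisfies \eqref{eq.separator}. As $\Pi$ has entries in $\{0,1\}$, each coefficient of the linear form in \eqref{eq.separator} has absolute value at most $2^{\ell-2}nW\leq d^6W$. Suppose that a point $\phi(x)$ of $P$ is at distance $\delta'$ from a point $(\beta,\ldots,\beta)$ of the diagonal. The first and last coordinates of $\phi(x)$ sum to $1$, so $|\beta-1/2|\leq\delta'$. It follows that $|x_j|\leq4\delta'$ for all $j$. Since \eqref{eq.separator} holds on $\conv(S)$, we get $4d^7W\delta'\geq1$. For large $d$, we have $W\leq d^{25L}$, and thus
$$
\delta'\geq d^{-8-25L}\geq d^{-33L}\geq\delta.
$$
In both cases $P$ satisfies the promise of the theorem, which completes the proof.
\end{proof}

\section{Related problems}\label{sec.related}

In Theorem \ref{thm.cube}, only one polytope is unknown and the two cases are distinguished by a single known point. The lower bound therefore carries over to other tasks that are commonly solved with a linear optimization oracle.

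\begin{thm}\label{thm.related}
Let $P$ be a $0/1$-polytope in $\R^d$ with vertex set $\mathcal{V}$, and let $o$ be the center of $[0,1]^d$. Each of the following tasks requires $\Omega(d^2/\log^5d)$ calls to the oracle of $P$:
\begin{enumerate}
\item[(i)] deciding whether $o$ belongs to $P$, or computing the point of $P$ closest to $o$,
\item[(ii)] writing $o$ as a convex combination of vertices of $P$, under the promise that $o$ is the midpoint of two of them,
\item[(iii)] computing the optimal value of the fractional set cover problem whose columns are the vectors $(x,\mathbf{1}-x)$ with $x$ in $\mathcal{V}$, where $\mathbf{1}=(1,\ldots,1)$.
\end{enumerate}
\end{thm}
\begin{proof}
We use Theorem \ref{thm.cube} with $\delta=2^{-d}$. The point $o$ belongs to $P$ in exactly one of the two cases of that theorem, which proves (i).

Given an algorithm for (ii), run it on $P$ and stop it if it exceeds its cost. If it outputs a convex combination of $0/1$-points equal to $o$, reduce that combination to at most $d+1$ points by Carath\'eodory's theorem. A $0/1$-point $x$ belongs to $\mathcal{V}$ if and only if it is the answer to the query $x-o$. The output can thus be verified with $d+1$ additional calls. Accepting exactly when the verification succeeds distinguishes the two cases.

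Finally, adding the covering constraints $j$ and $d+j$ in (iii) shows that every fractional cover has total weight at least $2$. Equality forces all the constraints to be tight. Hence the optimal value is $2$ if and only if $o$ belongs to $P$.
\end{proof}

By (i), every black-box reduction of separation to optimization for $0/1$-polytopes makes a nearly quadratic number of calls in the worst case. In (iii), finding a column of least reduced cost amounts to one call to the oracle of $P$. The same number of pricing steps is therefore needed by every exact column generation scheme that uses pricing as a black box, however it chooses its dual vectors. We have not tried to optimize the logarithmic factors, and the exact order of $\chi(d,1)$ between $d^2/\log^5d$ and $d^2\log d$ remains open.

\end{document}
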